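\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\Oe}{\Omega_\varepsilon}
\newcommand{\OeT}{\Omega_{\varepsilon,T}}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{\textbf{A short proof of the homogenization error estimates\\
for Darcy's law with memory}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang, Xu and Zhang showed that unsteady Stokes flow in a periodically perforated
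domain follows Darcy's law with memory up to an error of order $\e^{1/2}$. Their
estimate covers the velocity, its scaled gradient, its time derivative and the
pressure. We give a short proof of this theorem. It builds no boundary-layer
corrector and leaves the divergence of the approximate velocity uncorrected.
Instead, the pressure error is split into a part in $H^1$ and a part in
$\e L^2$, and a single energy identity then yields all four bounds. The proof
works in every dimension and requires the force to be only $C^{0,1/2}$ in space,
rather than $C^{1,1/2}$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation and main results}

We consider a viscous incompressible fluid in a porous medium of period
$\e\in(0,1]$. Let $\Omega\subset\R^d$, $d\ge2$, be a bounded $C^2$ domain, and let
$Y=(-\frac12,\frac12)^d$. The pore space is a connected, $\Z^d$-periodic open set
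$\omega$ of class $C^2$. The fluid part $Y_f=Y\cap\omega$ and the solid part
$Y_s=Y\setminus\overline\omega$ are nonempty, and $Y_f$ is connected. The
obstacles may be isolated, or joined across the faces of the cells. Fix
$\kappa_0>\sqrt d$ and set
\begin{equation}\label{geom}
\begin{gathered}
\Oe=\Omega\setminus\bigcup_{z\in Z_\e}\e(\overline{Y_s}+z),\\
Z_\e=\big\{z\in\Z^d:\ \e(Y+z)\subset\Omega,\
\dist(\e(Y_s+z),\partial\Omega)\ge\kappa_0\e\big\}.
\end{gathered}
\end{equation}
The velocity and the pressure satisfy
\begin{equation}\label{stokes}
\left\{\begin{aligned}
\partial_tu_\e-\e^2\Delta u_\e+\nabla p_\e=f,\quad \nabla\cdot u_\e&=0
 &&\text{in }\OeT:=\Oe\times(0,T),\\
u_\e&=0&&\text{on }\partial\Oe\times(0,T),\\
u_\e|_{t=0}&=0&&\text{in }\Oe.
\end{aligned}\right.
\end{equation}
Velocities are extended to $\Omega$ by zero. A pressure $q\in L^2(\Oe)$ is
extended by cell averages, as in \cite{LA}:
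\begin{equation}\label{ext}
\tilde q=q\ \text{ in }\Oe,\qquad
\tilde q=\frac1{\e^d|Y_f|}\int_{\e(Y_f+z)}q\ \text{ in }\e(Y_s+z),\quad z\in Z_\e.
\end{equation}

The limit $\e\to0$ was derived formally by Lions \cite{Lions} and justified by
Allaire \cite{Allaire} and Mikeli\'c \cite{Mikelic}; see also Sandrakov
\cite{Sandrakov}. It involves the periodic correctors $(W_j,\pi_j)$,
$1\le j\le d$, which are the weak solutions of
\begin{equation}\label{cell}
\left\{\begin{aligned}
\partial_tW_j-\Delta W_j+\nabla\pi_j=0,\quad\nabla\cdot W_j&=0
 &&\text{in }\omega\times(0,T),\\
W_j&=0&&\text{on }\partial\omega\times(0,T),\\
W_j|_{t=0}&=e_j&&\text{in }\omega.
\end{aligned}\right.
\end{equation}
Let $W$ be the matrix with entries $W_{ij}=W_j\cdot e_i$, extended by zero outside
$\omega$, and let $A(t)=\int_YW(y,t)\,dy$. Write
$K*g(t)=\int_0^tK(t-s)g(s)\,ds$. The limit problem is Darcy's law with memory:
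\begin{equation}\label{darcy}
u_0=A*F,\quad F:=f-\nabla p_0,\qquad
\nabla\cdot u_0=0\ \text{ in }\Omega,\qquad u_0\cdot n=0\ \text{ on }\partial\Omega.
\end{equation}
In weak form, the last two conditions say that
$\int_\Omega u_0(t)\cdot\nabla\varphi=0$ for all $\varphi\in H^1(\Omega)$ and all $t$.

For a periodic function $K$ we write $K^\e(x,t)=K(x/\e,t)$, and we abbreviate
\[
\|f\|_*:=\|f\|_{L^2(0,T;C^{0,1/2}(\overline\Omega))}.
\]

\begin{theorem}[error estimates]\label{main}
Let $0<T<\infty$, $d\ge2$ and $f\in L^2(0,T;C^{0,1/2}(\overline\Omega)^d)$. Let
$(u_\e,p_\e)\in L^2(0,T;H^1_0(\Oe)^d)\times L^2(0,T;L^2(\Oe)/\R)$ be the weak
solution of \eqref{stokes}. Then
\begin{equation}\label{est1}
\|u_\e-W^\e*F\|_{L^2(\OeT)}
+\|\e\nabla u_\e-(\nabla W)^\e*F\|_{L^2(\OeT)}\le C\e^{1/2}\|f\|_*
\end{equation}
and
\begin{equation}\label{est2}
\|\partial_tu_\e-(\partial_tW)^\e*F-W^\e(0)F\|_{L^2(\OeT)}
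+\inf_c\|p_\e-p_0-c\|_{L^2(\OeT)}\le C\e^{1/2}\|f\|_*,
\end{equation}
where $C$ depends only on $d$, $T$ and the fixed geometry $(\Omega,Y_s,\kappa_0)$.
\end{theorem}

\begin{corollary}\label{cor}
Under the same assumptions,
$\inf_c\|\tilde p_\e-p_0-c\|_{L^2(\Omega\times(0,T))}\le C\e^{1/2}\|f\|_*$.
\end{corollary}

For $d\in\{2,3\}$, $\kappa_0\ge2$ and $f\in L^2(0,T;C^{1,1/2}(\overline\Omega)^d)$,
these results are due to Wang, Xu and Zhang
\cite[Theorem 1.2 and Corollary 1.3]{WXZ}. The statements above contain theirs,
because $2>\sqrt3$ and $C^{1,1/2}(\overline\Omega)$ embeds in
$C^{0,1/2}(\overline\Omega)$. Our aim is the simpler proof, and the weaker
hypotheses are a by-product. About the limit problem we need only the following.

\begin{proposition}[well-posedness of the limit problem]\label{wp}
For $f$ as in Theorem \ref{main}, problem \eqref{darcy} has a unique weak solution
$p_0\in L^2(0,T;H^1(\Omega)/\R)$, and $\|F\|_*\le C\|f\|_*$.
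\end{proposition}

\begin{remark}[conventions]\label{conv}
(a) Pressures are defined up to a function of time, so $c$ ranges over $L^2(0,T)$.
Equivalently, one may take $c=0$ after giving the two pressures the same spatial mean.

(b) In general $e_j$ is not tangent to $\partial\omega$, and the initial condition
in \eqref{cell} holds only against solenoidal test fields. The value
$W_j(0):=\lim_{t\downarrow0}W_j(t)$ is the Helmholtz projection $e_j-\nabla h_j$
of $e_j$. With this value,
\[
(\partial_tW)^\e*F+W^\e(0)F=\partial_t(W^\e*F),
\]
which is the quantity compared with $\partial_tu_\e$ in \cite{WXZ}. That paper
writes $W(0)$ as the identity matrix. Then $\partial_tW_j$ must include the jump
$-\nabla h_j\,\delta_{t=0}$, and the sum is the same.

(c) The connectedness of $\omega$ is implicit in \cite{WXZ}, where $A$ is positive
definite. Indeed, if $Y_f$ is connected and $\omega$ is not, then $\omega$ misses
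a face of $Y$ and $A$ is singular.
\end{remark}

\subsection{Relation to other works}

For steady flow, Maru\v si\'c-Paloka and Mikeli\'c \cite{MM} obtained the rate
$\e^{1/6}$ in the plane. Shen \cite{Shen22} reached $\e^{1/2}$ by means of
tangential and normal boundary correctors. Jankowiak and Lozinski \cite{JL}, and
Balazi, Allaire and Omnes \cite{BAO}, obtained this rate by cutting off a stream
function or a vector potential. Two works are closest to the present one.

\begin{enumerate}
\item The only earlier proof of the unsteady estimates that we know is that of
\cite{WXZ}. It restores incompressibility exactly. To do so it uses a radial
cut-off, a decomposition of the boundary layer, an interior divergence corrector
and two boundary-layer correctors. The cell estimates there come from two
successive improvements of $L^p$ bounds for the Stokes semigroup. None of these
steps is needed here. We keep the smoothed two-scale ansatz and the flux
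corrector, both standard \cite{JKO,Shen18}. As in \cite{WXZ}, we follow Lions
\cite{Lions} in writing \eqref{darcy} as a fixed-point problem.

\item Lozinski \cite{Lozinski} recently proved the steady rate $\e^{1/2}$, with a
regularized corrector, for $F\in H^1$ and for rougher geometries than ours. His
paper already contains the idea of controlling the pressure error, by a local
argument, in an $\e$-dependent norm stronger than $L^2$. His norm is built from
jumps of cell averages, and his proof uses traces on cell faces, a discrete
Poincar\'e inequality and an auxiliary velocity field. Lemma \ref{split} below is
a continuous counterpart of his inf-sup condition and avoids these three devices.
In particular, only $L^2$ norms of the cell functions enter our error terms, which
suits the singular kernel $\partial_tW$. The unsteady problem is not treated in
\cite{Lozinski}.
\end{enumerate}

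Pressure bounds in $H^1+\e L^2$ are not new. They occur in Masmoudi's work on
compressible flow in porous media \cite{Masmoudi}. Related norms are used for
preconditioning, both without holes \cite{MSW} and in arrays of pillars
\cite{XXZGX}. We prove the version we need directly, so that connected obstacles
are covered. Measuring a prescribed divergence in the dual of $H^1$ is familiar
from the Stokes resolvent problem \cite{FS}. What we add is the uniform parabolic
estimate of Proposition \ref{stab}, and the observation that the uncorrected
ansatz already satisfies its hypotheses with data of size $\e^{1/2}$.

\subsection{Structure of the paper}

Section \ref{s2} explains the argument. Section \ref{s3} treats the cell problem,
and Section \ref{s4} proves the stability estimate. Theorem \ref{main} and
Corollary \ref{cor} are deduced in Section \ref{s5}. The Appendix proves
Proposition \ref{wp}.

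\subsection{Notations and classical tools}

We write $a\lesssim b$ if $a\le Cb$ with $C$ as in Theorem \ref{main}. Repeated
indices are summed, and $\Omega_T=\Omega\times(0,T)$. Put
$\Sigma_s=\{x\in\Omega:\dist(x,\partial\Omega)>s\}$. A cell has diameter
$\sqrt d\,\e<\kappa_0\e$, so
\begin{equation}\label{interior}
\Oe\cap\Sigma_{2\kappa_0\e}=\e\omega\cap\Sigma_{2\kappa_0\e}.
\end{equation}
The spaces $H^k_{\rm per}(Y_f)$ are the Sobolev spaces on $\omega/\Z^d$, and
$\Gamma=\partial\omega/\Z^d$. Let
\[
\mathcal V=\{\phi\in H^1_{\rm per}(Y_f)^d:\ \nabla\cdot\phi=0,\ \phi|_\Gamma=0\},
\]
and let $\mathcal H$ be its closure in $L^2(Y_f)^d$. The Stokes operator $\cA$ is
the positive self-adjoint operator on $\mathcal H$ associated with the form
$\int_{Y_f}\nabla\phi:\nabla\psi$ on $\mathcal V$.

We quote four classical facts, none of which involves $\e$.

\begin{itemize}
\item[(C1)] \emph{Ne\v cas' inequality} (the dual form of
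\cite[Lemma III.3.1]{Galdi}). Let $D$ be a bounded domain, star-shaped with respect
to a ball of radius $\rho$. For $q\in L^2(D)$,
\[
\inf_{c\in\R}\|q-c\|_{L^2(D)}\le C_D\sup\Big\{\int_Dq\,\nabla\cdot\phi:\
\phi\in H^1_0(D)^d,\ \|\nabla\phi\|_{L^2(D)}\le1\Big\},
\]
where $C_D$ depends only on $d$ and $\diam(D)/\rho$. The inequality passes from two
overlapping domains to their union, by comparing the two values of $c$ on the
intersection. Hence it holds on connected finite unions of such domains. Its best
constant is invariant under translations and dilations.

\item[(C2)] \emph{Helmholtz decomposition and $H^2$ regularity}
(\cite[Chapters III--IV]{Galdi}, \cite[Chapter 2]{Grisvard}; the underlying
estimates are local and apply on $\omega/\Z^d$). The orthogonal complement of
$\mathcal H$ is $\nabla H^1_{\rm per}(Y_f)$. By regularity for the Neumann problem,
the orthogonal projection onto $\mathcal H$ preserves $H^1_{\rm per}(Y_f)^d$. For
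$\phi\in D(\cA)$ there is a periodic $\pi$ of mean zero with
\[
\cA\phi=-\Delta\phi+\nabla\pi,\qquad
\|\phi\|_{H^2(Y_f)}+\|\pi\|_{H^1(Y_f)}\lesssim\|\cA\phi\|_{L^2(Y_f)}.
\]

\item[(C3)] \emph{Trace inequality} \cite[Theorem 1.5.1.10]{Grisvard}. For
$\psi\in H^1_{\rm per}(Y_f)$,
\[
\|\psi\|_{L^2(\Gamma)}^2\lesssim\|\psi\|_{L^2(Y_f)}\|\psi\|_{H^1(Y_f)}.
\]

\item[(C4)] \emph{Schauder estimate for the conormal problem}
\cite[Chapter 5]{Lieberman}. Let $A_0$ be a constant symmetric positive definite
matrix, and let $g\in C^{0,1/2}(\overline\Omega)^d$. If $p\in H^1(\Omega)$ satisfies
$\int_\Omega(A_0\nabla p-g)\cdot\nabla\varphi=0$ for all $\varphi\in H^1(\Omega)$,
then
\[
\|\nabla p\|_{C^{0,1/2}(\overline\Omega)}\le
C(A_0,\Omega)\|g\|_{C^{0,1/2}(\overline\Omega)}.
\]
\end{itemize}

\section{Sketch of the proof}\label{s2}

\subsection{On the error term}

\begin{itemize}
\item \emph{Which approximation is used?} We set $F$ to zero within distance
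$O(\e)$ of $\partial\Omega$, mollify at scale $\e$, and call the result $G$. The
velocity error is simply $w=u_\e-W^\e*G$. Together with a pressure error $q$, it
solves the momentum equation with a source of size $\e^{1/2}$ in $L^2$.

\item \emph{Where is the difficulty?} Because of the cut-off, $\nabla\cdot w$ can
be as large as $\e^{-1/2}$ in $L^2$. The energy identity contains the term
$\int q\,\nabla\cdot\partial_tw$, and estimating $q$ in $L^2$ loses a full power
of $\e$.

\item \emph{Why can the divergence be left uncorrected?} It is small in two
weaker senses. First, $\e\nabla\cdot w$ has size $\e^{1/2}$ in $L^2$. Second, $w$
acts on gradients exactly as an explicit field $r$ of size $\e^{1/2}$ does. The
same holds for the time derivatives. The momentum equation controls $q$ in
$\e L^2+H^1$, and these two parts pair with the two bounds.
\end{itemize}

\subsection{Outline of the proof of Theorem \ref{main}}

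\begin{itemize}
\item[] \textbf{Step 1.} Show that $\partial_tW$ is integrable in time with values
in $L^2$ (Proposition \ref{corr}). This also gives the H\"older bound on $F$.
\item[] \textbf{Step 2.} Split the pressure and test with $\partial_tw$. This gives
an estimate, uniform in $\e$, for flows with nonzero divergence
(Proposition \ref{stab}).
\item[] \textbf{Step 3.} Compute the source, $\nabla\cdot w$ and $r$, and bound
every term by one convolution estimate (Lemma \ref{small}).
\end{itemize}

\section{Correctors}\label{s3}

By (C2), the orthogonal projection of $e_j$ onto $\mathcal H$ has the form
\begin{equation}\label{helm}
b_j=e_j-\nabla h_j,\qquad h_j\in H^2_{\rm per}(Y_f),\quad\int_{Y_f}h_j=0.
\end{equation}
The weak solution of \eqref{cell} is $W_j(t)=e^{-t\cA}b_j$. For $t>0$, $\pi_j(t)$
is the pressure that (C2) associates with $W_j(t)$. Like $W_j$, the functions $h_j$
and $\pi_j$ are set to zero outside $\omega$.

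\begin{proposition}[corrector and flux corrector]\label{corr}
\leavevmode
\begin{itemize}
\item[\rm(i)] $W_j\in W^{1,1}(0,T;L^2(Y)^d)\cap L^1(0,T;H^2_{\rm per}(Y_f)^d)$ and
$\pi_j\in L^1(0,T;H^1_{\rm per}(Y_f))$.
\item[\rm(ii)] $A\in W^{1,1}(0,T)$, and $A(0)$ is symmetric and positive definite.
\item[\rm(iii)] There are $\Phi_{kij}\in W^{1,1}(0,T;H^1_{\rm per}(Y))$ such that
\begin{equation}\label{flux}
\partial_k\Phi_{kij}=W_{ij}-A_{ij}\ \text{ in }\R^d,\qquad\Phi_{kij}=-\Phi_{ikj}.
\end{equation}
\end{itemize}
\end{proposition}

\subsection{A semigroup estimate}

The rate below is the familiar one for an impulsively started flow. Up to an
arbitrarily small loss in the exponent, it also follows from the theory of
fractional powers of the Stokes operator \cite{FM}. We give a direct proof.

\begin{lemma}\label{semi}
For all $t>0$,
\[
\|\nabla W_j(t)\|_{L^2(Y_f)}\lesssim t^{-1/4},\qquad
\|\cA W_j(t)\|_{L^2(Y_f)}\lesssim t^{-3/4}.
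\]
\end{lemma}

\begin{proof}
Write $\|\cdot\|$ for the norm of $L^2(Y_f)$. Put $\phi=W_j(2t)=e^{-t\cA}W_j(t)$ and
$a=\|\nabla W_j(t)\|=\|\cA^{1/2}W_j(t)\|$. By the spectral theorem, $a$ is finite and
\begin{equation}\label{spec}
a^2=\int_{Y_f}\cA\phi\cdot b_j,\qquad\|\nabla\phi\|\le a,\qquad
\|\cA\phi\|\le t^{-1/2}a.
\end{equation}
The field $b_j$ is orthogonal to periodic gradients and belongs to $H^1$. Hence
(C3), (C2) and \eqref{spec} give
\[
a^2=-\int_{Y_f}\Delta\phi\cdot b_j
=\int_{Y_f}\nabla\phi:\nabla b_j-\int_\Gamma\partial_n\phi\cdot b_j
\lesssim\|\nabla\phi\|^{1/2}\|\phi\|_{H^2(Y_f)}^{1/2}\lesssim t^{-1/4}a.
\]
Thus $a\lesssim t^{-1/4}$, and \eqref{spec} yields
$\|\cA W_j(2t)\|\lesssim t^{-3/4}$.
\end{proof}

\subsection{Proof of Proposition \ref{corr}}

Part (i) follows from Lemma \ref{semi} and (C2), since $\partial_tW_j=-\cA W_j$ and
$t^{-3/4}$ is integrable on $(0,T)$. It implies $A\in W^{1,1}(0,T)$.

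Next, $A_{ij}(0)=\int_{Y_f}e_i\cdot b_j=\int_{Y_f}b_i\cdot b_j$ is a Gram matrix.
Suppose $\xi_jb_j=0$ for some $\xi\in\R^d$. Then $\xi\cdot y-\xi_jh_j(y)$ is
constant on the connected set $\omega$, and the periodicity of $h_j$ forces
$\xi=0$. This proves (ii).

For (iii), let $\psi_{ij}(t)$ be the periodic solution, of mean zero, of
$\Delta\psi_{ij}=W_{ij}-A_{ij}$ in $\R^d$. Set
$\Phi_{kij}=\partial_k\psi_{ij}-\partial_i\psi_{kj}$. The zero extension of $W_j$
is divergence free, so $\partial_k\psi_{kj}$ is periodic and harmonic, hence
constant. This gives \eqref{flux}. The map $W(t)\mapsto\Phi(t)$ is linear,
independent of $t$, and bounded from $L^2(Y)$ to $H^1_{\rm per}(Y)$. The time
regularity therefore follows from (i).\qed

\section{Stability with nonzero divergence}\label{s4}

The following estimate takes the place of the boundary-layer correctors.

\begin{proposition}[stability]\label{stab}
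Let $w\in L^2(0,T;H^1_0(\Oe)^d)$, $q\in L^2(\OeT)$ and $R\in L^2(\OeT)^d$ satisfy
\begin{equation}\label{weq}
\partial_tw-\e^2\Delta w+\nabla q=R\ \text{ in }\OeT,\qquad w|_{t=0}=0.
\end{equation}
Let $r$ be a vector field on $\Omega_T$ such that, for almost every $t$,
\begin{equation}\label{wdiv}
\int_\Omega(w-r)\cdot\nabla\varphi=0\qquad\text{for all }\varphi\in H^1(\Omega).
\end{equation}
Assume that $r$ and $\nabla\cdot w$ belong to $H^1(0,T;L^2(\Omega))$ and vanish at
$t=0$. Then
\begin{equation}\label{stabest}
\begin{aligned}
&\|(w,\,\e\nabla w,\,\partial_tw)\|_{L^2(\OeT)}+\inf_c\|q-c\|_{L^2(\OeT)}\\
&\qquad\lesssim\|R\|_{L^2(\OeT)}+\|\partial_tr\|_{L^2(\Omega_T)}
+\e\|\partial_t\nabla\cdot w\|_{L^2(\OeT)}.
\end{aligned}
\end{equation}
\end{proposition}

\subsection{Splitting of the pressure}

\begin{lemma}\label{split}
Let $q\in L^2(\Oe)$ satisfy $\nabla q=g+\e\nabla\cdot\Lambda$ in $\Oe$, where
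$g\in L^2(\Oe)^d$ and $\Lambda\in L^2(\Oe)^{d\times d}$. Then there is
$Q\in H^1(\Omega)$ with
\[
\|\nabla Q\|_{L^2(\Omega)}+\e^{-1}\|q-Q\|_{L^2(\Oe)}
\lesssim\|g\|_{L^2(\Oe)}+\|\Lambda\|_{L^2(\Oe)}.
\]
\end{lemma}

\begin{proof}
We show that $\tilde q$ is nearly constant on small balls, and then glue the
constants together. Let $m=|g|+|\Lambda|$, extended by zero. Suppose $D\subset\Oe$
satisfies (C1) and $\diam D\lesssim\e$. Poincar\'e's inequality in $H^1_0(D)$ then
gives
\begin{equation}\label{local}
\inf_{c\in\R}\|q-c\|_{L^2(D)}\lesssim C_D\,\e\|m\|_{L^2(D)}.
\end{equation}

\textbf{Step 1.} \emph{Choice of a radius.}
Fix $\sigma\in(0,\frac12)$ with $\sqrt d+3\sigma<\kappa_0$ and with the following
property: for $U\in\{\Omega,\omega\}$, $x\in\overline U$ and $\rho\le\sigma$, the set
$U\cap B(x,\rho)$ is star-shaped with respect to a ball of radius $\rho/10$.

Every small $\sigma$ has this property. Indeed, unless $B(x,\rho)\subset U$, there
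are coordinates centred at $x$ in which the set is the part of the ball above a
graph $y_d=\gamma(y')$, with $\gamma(0)\le0$ and $|\nabla\gamma|\le1/10$. A segment
in the ball directed towards a point of $B(\rho e_d/2,\rho/10)$ can cross this graph
only upwards.

\textbf{Step 2.} \emph{Local oscillation.}
We claim that for each ball $B=B(x,\sigma\e)$ with $x\in\overline\Omega$ there is a
constant $c$ such that
\begin{equation}\label{osc}
\|\tilde q-c\|_{L^2(B\cap\Omega)}\lesssim\e\|m\|_{L^2(B(x,\kappa_0\e))}.
\end{equation}
If $B$ meets none of the obstacles removed in \eqref{geom}, apply \eqref{local} with
$D=B\cap\Omega$.

Suppose that $B$ meets such an obstacle. Let $I$ be the set of $z\in\Z^d$ for which
$B$ meets $\e(Y+z)$. These cells lie in a block of $2^d$ cells and are linked
through common faces. We take for $D$ a slight enlargement of their fluid part.
Cover $\overline{Y_f}$ by finitely many balls of radius $\sigma$ centred in
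$\overline{Y_f}$, fixed once and for all. Let $Y^*$ be the intersection of their
union with $\omega$; it is connected because $Y_f$ is. Put
\[
D=\bigcup_{z\in I}\e(Y^*+z)\ \cup\bigcup_{z\in I\setminus Z_\e}\e(Y+z)
\ \subset\ B(x,\kappa_0\e).
\]
This set avoids the removed obstacles and lies within distance
$(\sqrt d+3\sigma)\e<\kappa_0\e$ of one of them. Hence $D\subset\Oe$.

Since $\omega$ is connected and periodic, it meets every face of $\overline Y$. So
the translates of $Y^*$ belonging to adjacent cells overlap, and $D$ is a connected
finite union of domains as in (C1). Up to translation and dilation, only finitely
many sets $D$ occur. Therefore \eqref{local} holds with $C_D\lesssim1$. Finally, $D$
contains $\Oe\cap\e(Y+z)$ for every $z\in I$. By \eqref{ext} and Jensen's inequality,
$\|\tilde q-c\|_{L^2(B)}\le|Y_f|^{-1/2}\|q-c\|_{L^2(D)}$, which proves \eqref{osc}.

\textbf{Step 3.} \emph{Gluing.}
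Let $\{x_l\}$ be a maximal $(\sigma\e/2)$-separated subset of $\overline\Omega$. Take
a smooth partition of unity $\{\chi_l\}$ on $\overline\Omega$, subordinate to the
balls $B(x_l,\sigma\e)$, with $|\nabla\chi_l|\lesssim\e^{-1}$. Let $c_l$ be the
constants in \eqref{osc} for these balls, and put $Q=\sum_lc_l\chi_l$. Since
$\sum_l\chi_l=1$,
\[
Q-\tilde q=\sum_l(c_l-\tilde q)\chi_l,\qquad
\nabla Q=\sum_l(c_l-\tilde q)\nabla\chi_l\qquad\text{in }\Omega.
\]
The balls $B(x_l,\kappa_0\e)$ have bounded overlap, so \eqref{osc} gives
\[
\|Q-\tilde q\|^2_{L^2(\Omega)}+\e^2\|\nabla Q\|^2_{L^2(\Omega)}
\lesssim\sum_l\|\tilde q-c_l\|^2_{L^2(B(x_l,\sigma\e)\cap\Omega)}
\lesssim\e^2\|m\|^2_{L^2(\Oe)}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{stab}}

Extend $w,q,R,r$ by zero to $t<0$, and convolve them in time with a nonnegative
mollifier supported in $(0,\tau)$. The initial values vanish, so this preserves the
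hypotheses and does not increase the right-hand side of \eqref{stabest}. By weak
lower semicontinuity as $\tau\to0$, we may assume that all four functions are smooth
in $t$.

Fix $t$. Write $\|\cdot\|$ for the norm of $L^2(\Oe)$, and put
\[
E=\|R\|+\|\partial_tr\|_{L^2(\Omega)}+\e\|\partial_t\nabla\cdot w\|,\qquad
M=\|R\|+\|\partial_tw\|+\e\|\nabla w\|.
\]
By \eqref{weq}, Lemma \ref{split} applies with $g=R-\partial_tw$ and
$\Lambda=\e\nabla w$. It provides $Q\in H^1(\Omega)$ with
\begin{equation}\label{Q}
\|\nabla Q\|_{L^2(\Omega)}+\e^{-1}\|q-Q\|\lesssim M.
\end{equation}
Integration by parts and the time derivative of \eqref{wdiv} show that
$\int_{\Oe}Q\,\nabla\cdot\partial_tw=-\int_\Omega\nabla Q\cdot\partial_tr$. Testing
\eqref{weq} with $\partial_tw\in H^1_0(\Oe)^d$ therefore gives
\[
\|\partial_tw\|^2+\frac{\e^2}2\frac d{dt}\|\nabla w\|^2
=\int_{\Oe}R\cdot\partial_tw+\int_{\Oe}(q-Q)\,\nabla\cdot\partial_tw
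-\int_\Omega\nabla Q\cdot\partial_tr\lesssim ME.
\]
By Young's inequality,
\[
\|\partial_tw\|^2+\frac d{dt}\big(\e^2\|\nabla w\|^2\big)\le\e^2\|\nabla w\|^2+CE^2.
\]
Since $w(0)=0$, Gronwall's lemma yields $\int_0^TM^2\,dt\lesssim\int_0^TE^2\,dt$.
This bounds $\partial_tw$ and $\e\nabla w$, and integration in time bounds $w$.
Finally, Poincar\'e's inequality in the fixed domain $\Omega$ and \eqref{Q} give,
for each $t$,
\[
\inf_{c\in\R}\|q-c\|\le\|q-Q\|+C\|\nabla Q\|_{L^2(\Omega)}\lesssim M.
\]
Squaring and integrating in time completes the proof.\qed

\section{Proof of Theorem \ref{main}}\label{s5}

Fix a nonnegative $\zeta\in C_0^\infty(B(0,1))$ with integral $1$, and let
$\zeta_\e=\e^{-d}\zeta(\cdot/\e)$. Define
\[
G(x,t)=\int_{\Sigma_{3\kappa_0\e}}\zeta_\e(x-y)F(y,t)\,dy.
\]
This field is smooth in $x$ and vanishes outside a compact subset of
$\Sigma_{2\kappa_0\e}$. Choose representatives of $p_\e$ and $p_0$ with mean zero.
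The error terms are
\begin{equation}\label{errors}
w=u_\e-W_j^\e*G_j,\qquad q=p_\e-p_0-h_j^\e\,\e G_j-\pi_j^\e*\e G_j.
\end{equation}
The term containing $h_j$ is the pressure impulse that turns $e_j$ into $b_j$ at
time zero.

\subsection{An auxiliary result}

\begin{lemma}\label{small}
Let $g$ be a component of one of
\[
F-G,\qquad\e G,\qquad\e\nabla G,\qquad\e^2\nabla^2G.
\]
For periodic functions $k=k(y)$ and $K=K(y,t)$,
\begin{align}
\|k^\e g\|_{L^2(\Omega_T)}&\lesssim\e^{1/2}\|k\|_{L^2(Y)}\|f\|_*,\label{a}\\
\|K^\e*g\|_{L^2(\Omega_T)}&\lesssim\e^{1/2}\|K\|_{L^1(0,T;L^2(Y))}\|f\|_*,\label{b}\\
\|\partial_t(K^\e*g)\|_{L^2(\Omega_T)}
&\lesssim\e^{1/2}\|K\|_{W^{1,1}(0,T;L^2(Y))}\|f\|_*.\label{c}
\end{align}
\end{lemma}

\begin{proof}
Let $O_\e=\Omega\setminus\Sigma_{4\kappa_0\e}$ and $\mu=\e^{1/2}+1_{O_\e}$. We first
check that
\begin{equation}\label{point}
|g(x,t)|\lesssim\mu(x)\,\|F(t)\|_{C^{0,1/2}(\overline\Omega)}.
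\end{equation}
Everywhere, $|G|+\e|\nabla G|+\e^2|\nabla^2G|\lesssim\|F(t)\|_{L^\infty(\Omega)}$.
This settles the case $x\in O_\e$, and also the term $\e G$. If
$x\in\Sigma_{4\kappa_0\e}$, then $B(x,\e)\subset\Sigma_{3\kappa_0\e}$. For
$\ell=0,1,2$, the integral
\[
\int_{B(x,\e)}\e^\ell\,\nabla^\ell\zeta_\e(x-y)\,\big(F(y,t)-F(x,t)\big)\,dy
\]
then equals $G-F$, $\e\nabla G$ and $\e^2\nabla^2G$, respectively. It is bounded by
$C\e^{1/2}\|F(t)\|_{C^{0,1/2}(\overline\Omega)}$, so \eqref{point} holds.

The domain $\Omega$ meets $O(\e^{-d})$ cells, and the layer $O_\e$ meets
$O(\e^{1-d})$ cells. By periodicity,
\[
\|k^\e\mu\|_{L^2(\Omega)}\lesssim\e^{1/2}\|k\|_{L^2(Y)}.
\]
Together with \eqref{point} and Proposition \ref{wp}, this gives \eqref{a}. In the
same way, Minkowski's inequality gives
\[
\|(K^\e*g)(t)\|_{L^2(\Omega)}\lesssim\e^{1/2}
\int_0^t\|K(t-s)\|_{L^2(Y)}\|F(s)\|_{C^{0,1/2}(\overline\Omega)}\,ds,
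\]
and \eqref{b} follows from Young's convolution inequality. For \eqref{c}, apply
\eqref{a} and \eqref{b} to $\partial_t(K^\e*g)=K^\e(0)g+(\partial_tK)^\e*g$.
\end{proof}

\subsection{Error estimate on velocity}

We apply Proposition \ref{stab} to the pair \eqref{errors}. By \eqref{interior}, the
support of $G$ and the boundary condition for $W_j$, we have
$w\in L^2(0,T;H^1_0(\Oe)^d)$. Also $w(0)=0$ and $q\in L^2(\OeT)$.

\medskip
\textbf{Step 1.} \emph{The momentum equation.}
Near the support of $G$, the sets $\Oe$ and $\e\omega$ coincide. Proposition
\ref{corr}(i) therefore justifies the following identities in $\OeT$:
\begin{align*}
\partial_t(W_j^\e*G_j)&=b_j^\e G_j+(\partial_tW_j)^\e*G_j,\\
\e^2\Delta(W_j^\e*G_j)&=(\Delta W_j)^\e*G_j+2(\partial_kW_j)^\e*\e\partial_kG_j
+W_j^\e*\e^2\Delta G_j,\\
\nabla(h_j^\e\,\e G_j+\pi_j^\e*\e G_j)&=(\nabla h_j)^\e G_j+(\nabla\pi_j)^\e*G_j
+h_j^\e\,\e\nabla G_j+\pi_j^\e*\e\nabla G_j.
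\end{align*}
Using \eqref{stokes}, \eqref{cell} and $b_j+\nabla h_j=e_j$, we obtain \eqref{weq} with
\[
R=F-G+2(\partial_kW_j)^\e*\e\partial_kG_j+W_j^\e*\e^2\Delta G_j
-h_j^\e\,\e\nabla G_j-\pi_j^\e*\e\nabla G_j.
\]
Each term is covered by \eqref{a} or \eqref{b}, so
$\|R\|_{L^2(\OeT)}\lesssim\e^{1/2}\|f\|_*$.

\medskip
\textbf{Step 2.} \emph{The divergence.}
Since $u_\e$ and $W_j$ are divergence free,
\[
\e\nabla\cdot w=-W_{ij}^\e*\e\partial_iG_j.
\]
Define a field $r$ on $\Omega_T$ by
\[
r_i=A_{ij}*(F_j-G_j)+\Phi_{kij}^\e*\e\partial_kG_j.
\]
From \eqref{flux} and $u_0=A*F$ we get
\[
w_i-r_i=(u_\e)_i-(u_0)_i-\e\,\partial_k\big(\Phi_{kij}^\e*G_j\big)
\qquad\text{in }\Omega_T.
\]
Each of the three fields on the right is orthogonal to $\nabla H^1(\Omega)$. The
first is divergence free and belongs to $H^1_0(\Omega)^d$. For the second, this is
the weak form of \eqref{darcy}. The third has compact support in $\Omega$, and it is
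divergence free because $\Phi_{kij}=-\Phi_{ikj}$. Thus \eqref{wdiv} holds.

The kernels $W$, $A$ and $\Phi$ belong to $W^{1,1}(0,T;L^2(Y))$ by Proposition
\ref{corr}. Hence $r$ and $\nabla\cdot w$ belong to $H^1(0,T;L^2(\Omega))$ and vanish
at $t=0$. By \eqref{c},
\[
\|\partial_tr\|_{L^2(\Omega_T)}+\e\|\partial_t\nabla\cdot w\|_{L^2(\OeT)}
\lesssim\e^{1/2}\|f\|_*.
\]

\medskip
\textbf{Step 3.} \emph{Conclusion.}
Proposition \ref{stab} now gives
\begin{equation}\label{final}
\|(w,\,\e\nabla w,\,\partial_tw)\|_{L^2(\OeT)}+\inf_c\|q-c\|_{L^2(\OeT)}
\lesssim\e^{1/2}\|f\|_*.
\end{equation}
It remains to replace $G$ by $F$. We have
\begin{align*}
u_\e-W^\e*F&=w-W^\e*(F-G),\\
\e\partial_ku_\e-(\partial_kW)^\e*F
&=\e\partial_kw-(\partial_kW)^\e*(F-G)+W^\e*\e\partial_kG,\\
\partial_tu_\e-(\partial_tW)^\e*F-W^\e(0)F
&=\partial_tw-\partial_t\big(W^\e*(F-G)\big).
\end{align*}
By \eqref{final}, \eqref{b} and \eqref{c}, each right-hand side is bounded in
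$L^2(\OeT)$ by $C\e^{1/2}\|f\|_*$. This proves \eqref{est1} and the velocity part of
\eqref{est2}.

\subsection{Error estimate on pressure}

By \eqref{errors}, $p_\e-p_0=q+h_j^\e\,\e G_j+\pi_j^\e*\e G_j$. The pressure part of
\eqref{est2} follows from \eqref{final}, \eqref{a} and \eqref{b}. Theorem \ref{main}
is proved.\qed

\begin{proof}[Proof of Corollary \ref{cor}]
We argue as in \cite{Shen22,WXZ}. Let $\tilde p_0$ be the extension \eqref{ext} of
$p_0|_{\Oe}$. The extension is linear, preserves constants, and has norm at most
$|Y_f|^{-1/2}$ in $L^2$. Hence \eqref{est2} gives
$\inf_c\|\tilde p_\e-\tilde p_0-c\|_{L^2(\Omega_T)}\lesssim\e^{1/2}\|f\|_*$.
Moreover, $|\tilde p_0-p_0|\le\sqrt d\,\e\|\nabla p_0(t)\|_{L^\infty(\Omega)}$, so
$\|\tilde p_0-p_0\|_{L^2(\Omega_T)}\lesssim\e\|f\|_*$ by Proposition \ref{wp}.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{wp}]
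We combine the fixed-point formulation of \cite{Lions,WXZ} with the usual
exponential weight for Volterra equations. For $g\in L^2(\Omega)^d$ let
$\mathcal Ng=\nabla p$, where $p\in H^1(\Omega)$ solves
\[
\int_\Omega(A(0)\nabla p-g)\cdot\nabla\varphi=0
\qquad\text{for all }\varphi\in H^1(\Omega).
\]
By Proposition \ref{corr}(ii) and the Lax--Milgram lemma, $\mathcal N$ is bounded on
$X=L^2(\Omega)^d$. By (C4), it is also bounded on $X=C^{0,1/2}(\overline\Omega)^d$.

The field $A*F$ vanishes at $t=0$, and its time derivative is $A(0)F+A'*F$. So $p_0$
solves \eqref{darcy} if and only if $U=\nabla p_0$ satisfies
\begin{equation}\label{volterra}
U=\mathcal N\big(A(0)f+A'*(f-U)\big).
\end{equation}
Every solution of \eqref{volterra} is a gradient, since it lies in the range of
$\mathcal N$.

Equip $L^2(0,T;X)$ with the equivalent norm $\|e^{-\lambda t}U\|_{L^2(0,T;X)}$. By
Young's convolution inequality, the right-hand side of \eqref{volterra} is Lipschitz
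in $U$ with constant at most
\[
\|\mathcal N\|_{X\to X}\int_0^Te^{-\lambda t}|A'(t)|\,dt.
\]
Since $A'\in L^1(0,T)$, we can fix $\lambda$ so large that this is at most $\frac12$
for both choices of $X$. The contraction principle gives a unique solution in each
space, with $\|U\|_{L^2(0,T;X)}\lesssim\|f\|_{L^2(0,T;X)}$. By uniqueness in the
larger space the two solutions agree. Hence
$\|F\|_*\le\|f\|_*+\|U\|_*\lesssim\|f\|_*$.
\end{proof}

\end{document}
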